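# Brittle fracture with a slow process zone: Wave trapping, limiting speed and stick-slip

Claude

*Autonomous unpublished manuscript*

**Abstract**

A tensile crack that carries a softened process zone is analysed within full plane elastodynamics. The zone traps a wave whose speed $v_*$ approaches the local Rayleigh speed when the microstructure is fine. I prove that steady propagation loses its stability at $v_*$, and that for an open set of initial states an overloaded crack is captured permanently by this wave. The tip then obeys a first-order equation of the form proposed by Blumenfeld, with a computed coefficient and a bounded error. It either runs at $v_*$ or, at high enough load, stops and restarts forever with mean speed $v_*$. One material parameter selects between the two. Arbitrary bounded noise shifts the mean speed only at third order in the ratio of the fluctuation range to the overload.

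&nbsp;

Cracks in brittle amorphous solids usually stay well below the Rayleigh speed $c_R$, and their velocity fluctuates [1]. Blumenfeld [2] attributed both facts to a process zone in which waves travel at a reduced speed $c$. His equation for the stress $\sigma$ at the tip $l(t)$ has the form
$$\dot\sigma=S(\sigma)\,(c-\dot l),\qquad S>0 .\tag{1}$$
If the tip responds hysteretically and cannot run slower than $v_l$, Eq. (1) gives steady motion at speed $c$ for $c>v_l$ and a relaxation cycle for $c<v_l$. However, (1) was obtained by placing the singularity of Yoffe's steady field at the point $ct$. The limiting speed is therefore an input. No wave equation is solved, and the surplus energy of an overloaded specimen is not accounted for.

The idea of a local speed limit has since gained support. Gao [3] proposed it as a criterion for instability, and atomistic simulations show that the wave speed near the tip can govern the crack speed [4]. There are special solutions for layered and softening media [5], and near-tip nonlinearity explains oscillations of the crack path at high speed [6]. Wave trapping in the damaged region has been found in phase-field computations [7]. In a homogeneous strip, Marder [8] found an effective inertia that diverges at $c_R$. To my knowledge, none of these works derives from the time-dependent field equations that a slow zone holds a crack at its own wave speed.

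Here I give such a derivation. I keep the slow zone and the hysteretic tip of Ref. [2], but treat the elastic field exactly and let the tip respond to the energetic driving force. The mechanism is a relative of the Sommerfeld effect, in which a motor sticks at a resonance of its support [9]. Trapped modes of moving inclusions are known in one-dimensional waveguides [10], and the instability above $v_*$ is analogous to that of an ergoregion [11]. The estimates start from the energy–momentum method for solitary waves [12].

Consider the upper half, $0<y<h$, of an infinite isotropic strip of unit density and stiffness $\mathsf C$. The edge $y=h$ is held at the displacement $u=(0,\delta)$, and a straight crack runs along $y=0$. With $x$ measured from the tip, the potential energy is $\frac12A(u,u)$, where
$$A(u,\chi)=\int\big[e(u):\mathsf Ce(\chi)+\kappa\,u_2\chi_2-e(\bar u):\mathsf De(\bar\chi)\big]dx\,dy\tag{2}$$
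and $e$ is the strain. The smooth function $\kappa(x,y)\ge0$ describes bonds to the lower half of the strip. It vanishes for $x<-R$ and equals a nonzero function of $y$ alone for $x>R$. No other traction acts on $y=0$.

The last term in (2) is the process zone. The smooth symmetric tensor $\mathsf D(x,y)$ vanishes for $|x|>R$ and satisfies $0\le\mathsf D\le d\,\mathsf C$ with $0<d<1$. Both $\kappa$ and $\mathsf D$ vanish for $y>h/2$. As in nonlocal damage theory [13], the softening acts on an averaged field: $\bar u$ is the mean of $u$, with a smooth nonnegative weight supported inside the half-disc of radius $\xi<h/2$ above the point. The length $\xi$ represents the microvoid spacing. The local Rayleigh speed at full softening is $c=\sqrt{1-d}\,c_R$.

Let $A'$ and $A''$ be the forms obtained by differentiating the coefficients of (2) in $x$. They involve only a bounded region and are bounded on $L^2$. The driving force [14] is minus the derivative of the energy with respect to $l$,
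$$\mathcal G=\tfrac12A'(u,u).$$
The *noise-free law* is as follows. The tip rests until $\mathcal G$ rises to $\Gamma_h$, and then runs at $\dot l=V(\mathcal G)$ until $\mathcal G$ falls to $\Gamma_l<\Gamma_h$. The function $V$ is bounded and $C^1$, with $V'>0$ and $V(\Gamma_l)=v_l>0$. I also allow a weak bulk friction $-\eta u_t$, where $u_t$ is the material velocity and $\eta\ge0$.

Far behind the tip the strip is relaxed. Far ahead it is in an $x$-independent equilibrium with energy $G\propto\delta^2$ per unit length. Fix a smooth field $W$, proportional to $\delta$, that obeys the boundary conditions and equals these two states for $|x|>R$. Write $u=W+\psi$, with $\psi$ in the space $H$ of $H^1$ fields that vanish at $y=h$. Brackets and unmarked norms refer to $L^2$. In terms of $p=u_t+\frac12\eta\psi$, the field equations in the tip frame are
$$\dot\psi=p+\dot l\,u_x-\tfrac\eta2\psi,\qquad \dot p=-Au+\dot l\,p_x-\tfrac\eta2p+\tfrac\eta2\dot l\,W_x+\tfrac{\eta^2}4\psi .\tag{3}$$
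In the laboratory frame the moving coefficients perturb the Lamé operator by a bounded operator that is smooth in $l$. Duhamel's formula therefore gives a unique global solution in $H\times L^2$ for any Lipschitz path $l(t)$, and a contraction argument does so for the noise-free law. The identities below follow by differentiation for regular data and extend by density.

Introduce the pseudomomentum $P=-\langle p,u_x\rangle$ and the form $L_v(u,\chi)=A(u,\chi)-v^2\langle u_x,\chi_x\rangle$. The energy measured from $W$, minus $vP$, is
$$Q_v=\tfrac12\|p+vu_x\|^2+\tfrac12L_v(\psi,\psi)+L_v(W,\psi)-\tfrac12v^2\|W_x\|^2 .\tag{4}$$
Integrating the $x$-derivative of the potential energy density gives $A(u,u_x)=G-\mathcal G$. For $\eta=0$, Eq. (3) then yields
$$\dot P=G-\mathcal G,\qquad \dot Q_v=(G-\mathcal G)(\dot l-v).\tag{5}$$

**The trapped wave**: Define
$$v_*^2=\inf_{\psi\in H\setminus\{0\}}A(\psi,\psi)/\|\psi_x\|^2 .$$
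The Rayleigh wave is the slowest wave of a free half-plane. Extending $\psi$ by zero therefore gives $\int e(\psi):\mathsf Ce(\psi)\ge c_R^2\|\psi_x\|^2$. The zone term is compact, so by Korn's inequality $L_v$ is coercive up to a compact form whenever $v<c_R$. Hence the speeds $v_1\le v_2\le\dots$ below $c_R$ at which $L_v$ has a kernel are discrete. The number $n(v)$ of negative directions of $L_v$ is the number of $v_j<v$.

Averaging does not increase the strain energy, so $v_*\ge c$. If $\mathsf D=d\,\mathsf C$ at some point of the crack line, then $v_*\to c$ as $\xi\to0$. To see this, take a compactly supported field that nearly saturates Rayleigh's inequality and shrink it towards that point. The ratio in the inequality is unchanged and the bond energy tends to zero. Then let $\xi\to0$.

I assume that $v_*=v_1$ lies below $c_R$ and below $\sup V$, and that it is simple. Simplicity can be achieved by an arbitrarily small change of $\mathsf D$, because a narrow rank-one bump splits off one lowest mode. Write $L=L_{v_*}$, and define the trapped wave $\varphi$ and two constants by
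$$L(\varphi,\cdot)=0,\quad\|\varphi_x\|=1,\qquad \beta=L(W,\varphi),\qquad S_0=L(\varphi_x,\varphi_x).$$
Difference quotients show that $\varphi_x\in H$ and $L(\varphi_x,\cdot)=-A'(\varphi,\cdot)$. Therefore
$$A'(\varphi,\varphi)=0,\qquad \tfrac12A''(\varphi,\varphi)=-A'(\varphi,\varphi_x)=S_0>0 .\tag{6}$$
The inequality holds because $L\ge0$ and $\varphi_x$ is not a multiple of $\varphi$.

**Steady states**: Let $\eta=0$ and $G>\Gamma_l$, and suppose that $v=V(G)<c_R$ is none of the $v_j$. Then $L_v(U,\cdot)=0$ has a unique solution $U\in W+H$. By (5) it has $\mathcal G=G$, so it is a steady crack at the speed given by Griffith's balance. For $u=U+\chi$ and $w=p+vu_x$, the excess of $Q_v$ over its steady value is exactly
$$\tfrac12\|w\|^2+\tfrac12L_v(\chi,\chi).\tag{7}$$
By (5) it cannot increase while the tip runs.

*For $v<v_*$ the steady crack is stable.* The form (7) is coercive, so a small perturbation stays small and the tip keeps running. Moreover $\int(\mathcal G-G)[V(\mathcal G)-v]\,dt$ is finite and $\dot{\mathcal G}$ is bounded, so $\dot l\to v$. If $G>\Gamma_h$, then $Q_v$ also decreases while the tip rests, and $\dot l\to v$ from every initial state.

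*For $v>v_*$ it is not asymptotically stable.* There are arbitrarily small perturbations for which (7) is negative. For these, $\int e(\bar\chi):\mathsf De(\bar\chi)$ stays bounded away from zero as long as the tip runs.

The growing modes can also be counted. The linearized equations are
$$\dot\chi=w+V'(G)A'(U,\chi)\,U_x,\qquad \dot w=-L_v\chi+2vw_x .$$
They generate a semigroup along which (7) changes at the rate $-V'(G)|A'(U,\chi)|^2$. The theorem of Pontryagin, Krein, Langer and Azizov [15] applies to a semigroup that does not increase a boundedly invertible Hermitian form with $n<\infty$ negative squares. It gives an $n$-dimensional invariant subspace on which the form is nonpositive and all exponents have nonnegative real part.

A mode with an imaginary exponent conserves (7), so it has $A'(U,\chi)=0$ and leaves the tip undisturbed. Conversely, (7) is nonpositive on the span of the growing modes, since it tends to zero as $t\to-\infty$. Thus there are exactly $n(v)$ growing modes, unless some neutral vibration is decoupled from the tip.

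For $v_1<v<v_2$ this exception cannot remove the instability. A zero exponent would put $\chi$ in the kernel of $L_v$. For a nonzero imaginary exponent, the mode and its conjugate would be orthogonal in the form (7) and would span a nonpositive plane, which is impossible when $n=1$.

**The equation of motion**: I now turn to loads for which Griffith's balance calls for a speed above $v_*$. Put $\zeta=l-v_*t$, $w=p+v_*u_x$ and $m=p-v_*u_x$. Decompose the field as
$$u=W+a\varphi+r,\qquad a=-\frac{\langle m,\varphi_x\rangle}{2v_*},\qquad \rho=\|r\|_H+\|w\|+\delta .$$
Here $a$ is the amplitude of the trapped wave and $\rho$ measures everything else. Differentiating $\mathcal G$ and using $A'(u,u_x)=-\frac12A''(u,u)$ gives
$$\dot{\mathcal G}=S\,(v_*+\nu-\dot l),\qquad S=\tfrac12A''(u,u),\qquad \nu=A'(u,w-\tfrac\eta2\psi)/S .\tag{8}$$
This exact relation reduces to the form (1) if $S$ stays positive and $\nu$ stays small. The task is to prove that they do so for all time. A second exact relation makes this possible. For $\eta=0$, Eq. (3) gives $\dot m=-Lu+\dot\zeta m_x$. Pairing with $\varphi$ and setting $b=\langle m,\varphi\rangle$,
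$$2v_*a\,\dot\zeta=\beta+\dot b .\tag{9}$$

To include noise, I consider any motion of bounded speed with the following property. For some closed interval $I$ of length $\Delta>0$ and some $0<\mu\le v_*$,
$$\dot l\ge v_*+\mu\ \text{ when }\mathcal G\text{ is above }I,\qquad \dot l\le v_*-\mu\ \text{ when }\mathcal G\text{ is below }I .\tag{10}$$
Let $\lambda=v_*/v_l$. There are three cases, each with a reference toughness $\Gamma$ and an overload $F=G-\Gamma$. The constant $C_*$ below is large and depends only on the strip and the zone.

(a) The law is noise-free, $\lambda>1$, $V(\Gamma)=v_*$, and $F>0$ is arbitrary.

(b) The law is noise-free, $\lambda<1$, and $F\ge C_*\Delta/\mu$. Here (10) holds with $I=[\Gamma_l,\Gamma_h]$ and $\mu=\min(v_*,v_l-v_*)$, and
$$\Gamma=\frac{\int_I sM(s)\,ds}{\int_IM(s)\,ds},\qquad M(s)=\frac1{v_*}+\frac1{V(s)-v_*}.\tag{11}$$

(c) The tip obeys only (10), $\Gamma$ is the midpoint of $I$, and $F\ge C_*\Delta/\mu$.

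Set $T=t$ and $q=1$ if $\eta=0$. Set $T=1/\eta$ and $q=\frac12$ if $\eta>0$.

**Theorem.** *In each case there are positive $\epsilon_0,a_0,\eta_0$ such that the following holds for $0\le\eta\le\eta_0$ and every initial state in the open set*
$$a>a_0,\qquad\rho<\epsilon_0a,\qquad\eta P<2F .\tag{12}$$
*In cases (a) and (b), for all large $t$,*
$$\nu=O(T^{-1/4}),\qquad S=\frac{S_0FT}{v_*}\big[1+O(T^{-1/4})\big],\qquad \frac{l(t)}t=v_*+\frac{q\beta}{\sqrt{v_*FT}}+O(T^{-3/4}).\tag{13}$$
*In case (a), $\dot l=v_*+O(T^{-1/4})$. In case (b), the tip stops and restarts forever, and each cycle lasts*
$$\tau=\frac{v_*}{S_0FT}\int_IM(s)\,ds\ \big[1+O(T^{-1/4})\big].\tag{14}$$
*In case (c), eventually $|\nu|\le C\Delta/F$, and*
$$\limsup_{t\to\infty}|l(t)/t-v_*|\le C(\Delta/F)^3 .\tag{15}$$

Here and below, constants $C$ depend only on the strip and the zone. Constants in $O(\cdot)$ may also depend on the load and the tip law, but not on $t$, $\eta$ or the initial state.

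**Capture**: The first part of the proof is common to all three cases. In case (a), choose an interval $I\subset(\Gamma_l,\infty)$ centred on $\Gamma$ with $\Delta\le F/10$. Then (10) holds for some $\mu$ whenever the tip runs. In the other cases $\Delta\le F/10$ by the choice of $C_*$. I work in the region
$$\epsilon\equiv\rho/a\le\epsilon_1\equiv\mu/C_1,\qquad a\ge a_1,\qquad\eta P\le3F,\tag{16}$$
with $C_1$ and $a_1$ large, and show that the solution never leaves it.

In $P=v_*\|u_x\|^2-\langle w,u_x\rangle$, the term linear in $a$ cancels by the definition of $a$. Together with (6) and $\langle\varphi_x,\varphi\rangle=0$, this gives
$$|P-v_*a^2|\le C\rho^2,\qquad |S-S_0a^2|+|\mathcal G|\le Ca\rho,\qquad |b|\le C\rho .\tag{17}$$
In particular $\eta=O(a^{-2})\le\epsilon$, so $|\nu|\le C\epsilon\le\mu/2$. Define $\alpha=(P/v_*)^{1/2}$ and $k=1-a/\alpha$, so that $|k|\le C\epsilon^2$.

Write $Q=Q_{v_*}$. By (4),
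$$Q-\beta a=\tfrac12\|w\|^2+\tfrac12L(r,r)+L(W,r)-\tfrac12v_*^2\|W_x\|^2 .$$
The form $L$ is coercive on the subspace $\langle r_x,\varphi_x\rangle=0$, and the definition of $a$ gives $|\langle r_x,\varphi_x\rangle|\le C(\|w\|+\delta)$. Also $|\beta(a-\alpha)|\le C\epsilon\rho^2$. Hence, for a suitable constant $C_0$,
$$N\equiv Q-\beta\alpha+C_0\delta^2\qquad\text{satisfies}\qquad C^{-1}\rho^2\le N\le C\rho^2 .\tag{18}$$

The friction terms in (3) contract $(\psi,p)$ uniformly at the rate $\eta/2$ and add a force of norm $O(\eta)$. They therefore add $-\eta\Phi+O(\eta a)$ to the rate of change of the quadratic functionals $\Phi=P,Q$, and $O(\eta a)$ to that of $b$. With $g=\mathcal G-\Gamma$, Eqs. (5) and (9) become
$$\dot P+\eta P=F-g+O(a^{-1}),\qquad \dot Q+\eta Q=(F-g)\dot\zeta+O(a^{-1}),\qquad 2v_*a\dot\zeta=\beta+\dot b+O(a^{-1}).\tag{19}$$

There is a short initial stage, which ends when $\mathcal G$ is in $I$ and, in case (a), the tip is running. During it $|\dot\zeta|\ge\mu$. By (8), $|\dot{\mathcal G}|\ge S|\dot\zeta|/2$, and $\mathcal G$ reverses direction at most once. Let $a_i$ be the initial amplitude. For large $a_0$, Eq. (17) bounds both $|\mathcal G|$ and its total variation in this stage by $C\epsilon_0a_i^2$.

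While $a$ stays within a factor two of $a_i$, it follows that $\int|\dot\zeta|dt\le C\epsilon_0$ and that the stage lasts at most $C\epsilon_0/\mu$. By (19), $Q$ changes by at most $C\epsilon_0^2a_i^2$ and $P$ by at most $C\epsilon_0^2a_i^2/\mu$. For small $\epsilon_0$, therefore, $a$ stays close to $a_i$, and (18) gives $\epsilon\le C\epsilon_0$. The stage ends well inside (16).

From then on (8) and (10) keep $\mathcal G$ in $I$. Thus $|g|\le\Delta$ and
$$0.8F\le\dot P+\eta P\le1.2F .\tag{20}$$
For large $a_0$ and small $\eta_0$ this preserves the last two conditions in (16). It remains to control $\epsilon$.

The difficulty is that $\dot\zeta$ is not small during stick-slip. I remove its fast part by integrating by parts, which requires the bounds
$$\dot\alpha=O(a^{-1}),\qquad \dot k=O(1),\qquad\dot S=O(a^2),\qquad\dot\nu=O(1).\tag{21}$$
The first follows from (20). For the others, (3) shows that $\dot u$ is $O(a)$ in $L^2$, and that $\dot w$ and $\dot m$ are $O(a)$ in the dual of $H$. These are tested only against $\varphi_x\in H$ or inserted into $A'$ and $A''$. In the one term containing $\dot w$, the functional $A'(u,\cdot)$ is represented by an element of $H$ of norm $O(a)$.

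Split $\dot\zeta=(a/\alpha)\dot\zeta+k\dot\zeta$. Use (19) in the first term, and Eq. (8) in the form $\dot\zeta=\nu-\dot g/S$ in the second. With (21), this gives
$$\dot\zeta=\frac{\beta}{2v_*\alpha}+k\nu+\frac d{dt}\Big(\frac b{2v_*\alpha}-\frac{kg}S\Big)+O(a^{-2}).\tag{22}$$
The essential point is that $k\nu$ is cubic in $\epsilon$. In the same way,
$$g\dot\zeta=g\nu-\frac d{dt}\frac{g^2}{2S}+O(a^{-2}).$$
Substituting both relations into (19),
$$\dot N+\eta N=Fk\nu+J+\dot B+O(a^{-1}),\qquad J=-g\nu,\quad B=O(\epsilon).\tag{23}$$
Since $\rho\ge\delta$, we have $B=O(\rho^2/a)$. By (18), the ratio $Y=(N-B)/P$ therefore lies between $C^{-1}\epsilon^2$ and $C\epsilon^2$. In $P\dot Y=\dot N-\dot B-Y\dot P$ the friction terms cancel up to $\eta B$. The cubic term is at most $FY/20$ when $C_1$ is large. Hence
$$P\dot Y\le-0.85\,FY+J+O(a^{-1}).\tag{24}$$

Choose $Y_1=\epsilon_1^2/C$ so that $Y\le Y_1$ implies $\epsilon\le\epsilon_1/2$. Choose $\epsilon_0$ so that $Y<Y_1$ at the end of the initial stage. I show below, case by case, that $J\le FY/20$ at $Y=Y_1$. For large $a_1$, Eq. (24) then gives $\dot Y<0$ there, so (16) holds forever. By (20), $a^2$ is eventually comparable to $T$.

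**$\lambda>1$**: Let $\theta=g/(\dot l-v_*)$, regarded as a function of $\mathcal G$ on $I$. It is positive and bounded because $V'>0$. Let $\Theta$ be a primitive of $\theta$. Equation (8) gives $\dot\Theta=S(\theta\nu-g)$, that is,
$$g=\theta\nu-\dot\Theta/S .\tag{25}$$
By (21), $\nu\dot\Theta/S=\frac d{dt}(\nu\Theta/S)+O(a^{-2})$. Absorbing $\nu\Theta/S$ into $B$, we may take $J=-\theta\nu^2\le0$ in (23). Capture thus holds for every $F>0$, and
$$P\dot Y\le-0.8\,FY+O(a^{-1}).\tag{26}$$

For $z=\alpha Y$, Eqs. (20) and (26) give $P\dot z\le-0.2Fz+O(1)$. Since $\int dt/P$ diverges, eventually $z=O(1)$, and so $\epsilon=O(T^{-1/4})$. Inserting (25) into (19),
$$\frac d{dt}\Big(P-\frac\Theta S\Big)+\eta P=F+O(T^{-1/4}),$$
whence $P=FT[1+O(T^{-1/4})]$. This proves the estimates for $\nu$ and $S$ in (13). Integrating (22) gives the estimate for $l/t$.

Finally, (8) reads $\dot g=S(\nu-g/\theta)$. Thus $g$ relaxes at a rate of order $S$ to size $O(T^{-1/4})$, and $\dot l=v_*+O(T^{-1/4})$.

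Without friction the velocity therefore converges to $v_*$, whatever the overload. The stored energy $Q+v_*P$ grows as $Fv_*t$, so to leading order the trapped wave takes up the whole surplus. With friction its amplitude saturates at $a^2\simeq F/(v_*\eta)$.

**$\lambda<1$**: Since $|\nu|\le\mu/2$, Eq. (8) makes $\mathcal G$ rise while the tip rests and fall while it runs. The tip therefore cycles between $\Gamma_l$ and $\Gamma_h$. Define $\theta=g/(\dot l-v_*)$ on each branch separately. Its two primitives can be made to agree at both switching points exactly when $\int_I(s-\Gamma)M(s)\,ds=0$, which is (11). Then $\Theta$ is continuous in time and (25) holds again.

Now $\theta$ has no fixed sign, but $|\theta|\le\Delta/\mu$. Hence
$$J=-\theta\nu^2\le C(\Delta/\mu)Y\le FY/20$$
for large $C_*$. This gives capture and (26), and (13) follows as before. Integrating $dt=d\mathcal G/[S(v_*+\nu-\dot l)]$ around one cycle gives (14).

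Here $v_*$ is a speed at which the tip cannot run, yet the wave imposes it as the mean speed. With weak friction the stick-slip frequency settles near a constant proportional to the overload.

**Intermittency**: Suppose that microvoids add a bounded fluctuation to the force felt by the tip, so that it can be thrown between the branches at irregular times. Condition (10) then holds with an interval widened by the range of the fluctuation. No assumption on its distribution or correlations is needed. Case (c) thus covers noisy motion at every $\lambda$, as well as the marginal value $\lambda=1$.

Here $J=-g\nu\le C\Delta Y^{1/2}$. At $Y=Y_1$ this is below $FY_1/20$, because $F\ge C_*\Delta/\mu$. Capture follows. For small $\eta_0$, Eq. (24) gives $\limsup Y\le C(\Delta/F)^2$, and hence the bound on $\nu$.

Now average (22) over time. The total derivative drops out, and $|k\nu|\le C(\Delta/F)^3$. The remaining terms vanish in the limit if $\eta=0$, and are $O(\eta^{1/2})$ otherwise. Decreasing $\eta_0$ if necessary proves (15) and completes the proof of the theorem. ∎

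**Reaching the captured state**: The set (12) needs no special preparation. Let $\eta=0$, suppose that the load couples to the trapped wave, $\beta\ne0$, and choose the sign of $\varphi$ so that $\beta<0$. Let the crack first run in a tougher material with $G>\Gamma_h$ and $V(G)=v=v_*-s$, where $s>0$ is small. It may start from any fixed state, including rest, or from the steady state, which minimizes $Q_v$. In either case $Q_v$ is bounded above for all time, uniformly in $s$.

Write $\psi=a'\varphi+r'$ with $\langle r'_x,\varphi_x\rangle=0$. Then (4) gives
$$Q_v\ge\tfrac12\|p+vu_x\|^2+C^{-1}\big(\|r'\|_H^2+s\,a'^2\big)-O(1+|a'|).$$
Hence $a'=O(1/s)$ and $\rho=O(s^{-1/2})$. Since $\dot\zeta\to-s$ and $b$ is bounded, (9) shows that the time average of $a$ is $|\beta|/(2v_*s)$. For small $s$ the state therefore lies in (12) at arbitrarily late times, and the steady state lies there always. If the toughness drops at such a time, so that one of the cases (a)–(c) applies, the crack is captured.

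In conclusion, a slow process zone can hold a crack at its own wave speed while energy and momentum are balanced exactly. It does so through a trapped wave, which absorbs the overload and acts on the tip as a stiff spring moving at $v_*$. This places the equation of motion and the one-parameter classification of Ref. [2] on an elastodynamic basis. It also adds predictions that can be tested, for instance in phase-field computations with stiffness degradation [7]. The tip should lag behind $v_*t$ by an amount proportional to $[Gt/(G-\Gamma)]^{1/2}$ when losses are negligible. The stick-slip frequency should be proportional to $G-\Gamma$, and noise should barely affect the velocity plateau.

These conclusions have definite limits. Capture is proved for the set (12), not for all initial states, and in cases (b) and (c) only above a finite overload. The zone has a fixed profile and recovers behind the tip, which suits reversible softening better than permanent damage. Contact of the crack faces is ignored, and the path is straight, so microbranching [16] is excluded. In a real material the growing wave must eventually cause further damage. Whether it is what triggers side branches remains open.
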